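\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Signed sums of translates]{On the weighted Bojanov--Zolotarev problem and sums of translates with coefficients of arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

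\begin{abstract}
The minimax, equioscillation and intertwining theorems of Farkas, Nagy and R\'ev\'esz concern sums of translates of positive multiples of a singular kernel. We extend them to real coefficients with any pattern of signs, the nodes being confined to prescribed intervals which keep opposite signs apart. We also determine all singular kernels for which this is possible: the minimax point is unique for all admissible data if and only if the kernel, as a function of the distance, has completely monotone derivative on either side of the singularity. The logarithmic kernel yields a weighted Bojanov theorem for generalized rational functions with prescribed orders of zeros and poles, on any number of intervals.
\end{abstract}

\maketitle

\section{Introduction}

We set out from the weighted form of Bojanov's theorem \cite{Bojanov}, due to Farkas, Nagy and R\'ev\'esz (Theorem 1.2 in \cite{FNR}).

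\begin{theorem}\label{thm:old}
Let $r_1,\dots,r_n>0$, and let $w\ge0$ be upper semicontinuous on $[a,b]$ and positive at $n+1$ points, at least $n$ of them interior. Among the functions $P(t)=\prod_{i=1}^n|t-x_i|^{r_i}$ with $a\le x_1\le\dots\le x_n\le b$, exactly one minimizes the sup norm of $wP$. It is the only one for which $wP$ reaches its norm on each of the $n+1$ intervals into which the $x_i$ divide $[a,b]$.
\end{theorem}

Following Fenton \cite{Fenton}, they take logarithms and study sums of translates $J(t)+\sum r_iK(t-x_i)$ with a singular, monotone, strictly concave kernel $K$. With the help of their homeomorphism theorem \cite{Homeo} they also prove \emph{intertwining}: of two different regular node systems, each has some interval maximum larger than the corresponding one of the other. The theory has since been carried over to non-singular kernels \cite{FNR3,FNR2}, to the weighted trigonometric problem \cite{NR} and to the real axis \cite{Nik}. In all these works the coefficients $r_i$ are positive, and the nodes are restricted only by their order.

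We remove both restrictions. A negative exponent creates a pole, and the natural extremal problem becomes that of Zolotarev: make the function small on one set relative to its size on another. Here is our result for the logarithmic kernel, with $\|\cdot\|_E$ denoting the sup norm on $E$.

\begin{theorem}\label{thm:model}
Let $r_1,\dots,r_n$ be non-zero reals, $n_+$ of them positive and $n_-$ negative. Let $E_+,E_-\subset\RR$ be disjoint finite unions of compact intervals, and let $w_\pm\ge0$ be upper semicontinuous on $E_\pm$ and positive at more than $n_\pm$ points. Fix compact intervals $B_i\subseteq E_{\sign r_i}$ such that the family
\[
R(t)=\prod_{i=1}^n|t-x_i|^{r_i},\qquad x_1\le\dots\le x_n,\quad x_i\in B_i,
\]
is not empty. Then exactly one node system minimizes
\[
\|w_+R\|_{E_+}\,\|w_-/R\|_{E_-},
\]
and there is no other local minimum point.

If $E_\pm$ are intervals and $B_i=E_{\sign r_i}$, the extremal function is characterized by the following property: $w_+R$ reaches its norm on each of the $n_++1$ parts into which the zeros divide $E_+$, and $w_-/R$ reaches its norm on each of the $n_-+1$ parts into which the poles divide $E_-$.
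\end{theorem}

Our main result, Theorem \ref{thm:main}, gives an equioscillation criterion in all cases. It also allows $E_-$ to be a point at infinity, which returns Theorem \ref{thm:old}. Furthermore, it identifies the kernels that may replace $\log|t|$. Concavity is no longer enough: the exact condition is complete monotonicity of the derivative. For positive coefficients and $E_-=\{\infty\}$, on the other hand, the constraints $x_i\in B_i$ can be handled for every singular, monotone, strictly concave kernel (Theorem \ref{thm:positive}). Intertwining survives in a stronger form: on $2q$ intervals of alternating signs, at least $q$ interval maxima go up and at least $q$ go down (Theorem \ref{thm:inter}). Non-singular kernels are not considered here.

The multiband Zolotarev problem over all real rational functions of bounded degree goes back to Stiefel, Amer and H.\,R.~Schwarz. There the competitors split into classes, each with a unique optimum described by alternation; see Bogatyrev \cite{Bog}. That theory rests on the linear structure of numerator and denominator, which is lost once multiplicities are prescribed.

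Our proofs do not use the homeomorphism theorem. They are based on a zero count, obtained by realizing $K'$ as one coordinate of a solution of a tridiagonal differential system. This is a discrete counterpart of the harmonic extension technique for completely monotone kernels, see Kwa\'snicki \cite{Kw}; the counting of sign changes in such systems is taken from B.~Schwarz \cite{Schwarz}. Related zero counts for Riesz kernels appear in \cite{Duan,Oliveira}. The passage from zero counts to uniqueness and back is modelled on Kolmogorov's criterion and Haar's theorem \cite{Haar}. What has to be added is that our family is non-linear, and that nodes can coalesce or move across extremal points.

\section{The basic setting}

Put $\uR:=\RR\cup\{-\infty\}$. By a \emph{singular kernel} we mean an extended continuous function $K:[-1,1]\to\uR$ which equals $-\infty$ at $0$ and only there. Concavity is not part of the definition. The decisive condition will be the existence of positive Borel measures $\mu_+,\mu_-$ on $[0,\infty)$ with
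\begin{equation}\label{CM}\tag{CM}
K'(\pm u)=\pm\int_{[0,\infty)} e^{-\lambda u}\,d\mu_\pm(\lambda)\qquad(0<u<1).
\end{equation}
Examples are $\log|u|$, $\log|\sinh u|$, $\log|\tanh u|$ and $-|u|^{-s}$ for $s>0$. A singular kernel with \eqref{CM} is extended to $\RR$ by the same formula. It is then analytic off $0$, the derivative $K'(u)$ has the sign of $u$, and $|K'(u)|\to\infty$ as $u\to0$.

We add to $\RR$ an isolated point $\infty$, which comes last in the ordering, and write $\hR:=\RR\cup\{\infty\}$. By convention $K(\infty-s)=K'(\infty-s)=0$ for real $s$.

The \emph{data} of our problem are:
\begin{itemize}
\item non-zero reals $r_1,\dots,r_n$, with signs $\rho_i:=\sign r_i$;
\item intervals $B_i=[a_i,b_i]\subseteq[0,1]$ such that the set of node systems
\[
C:=\{\xx\in B_1\times\dots\times B_n:\ x_1\le\dots\le x_n\}
\]
is not empty;
\item non-empty compact sets $E_\pm\subseteq[0,1]\cup\{\infty\}$, and upper semicontinuous \emph{fields} $J_\pm:E_\pm\to\uR$.
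\end{itemize}
We assume that opposite signs are kept apart:
\begin{align}
&B_i\cap E_{-\rho_i}=\emptyset\quad\text{for all }i,\tag{A1}\label{A1}\\
&B_i\cap B_k=\emptyset\quad\text{whenever }\rho_i\ne\rho_k.\tag{A2}\label{A2}
\end{align}
Define
\begin{gather*}
f(\xx,t):=\sum_{i=1}^n r_iK(t-x_i),\qquad F_\pm(\xx,t):=J_\pm(t)\pm f(\xx,t)\quad(t\in E_\pm),\\
M_\pm(\xx):=\max_{t\in E_\pm}F_\pm(\xx,t),\qquad \Omega(\xx):=M_+(\xx)+M_-(\xx).
\end{gather*}
By \eqref{A1}, $\exp(\pm f)$ is finite and continuous on $C\times E_\pm$. Hence $F_\pm$ is upper semicontinuous, the maxima exist, and $\exp F_\pm(\xx,\cdot)$ depends continuously on $\xx$ in the sup norm. In particular $M_\pm$ and $\Omega$ are extended continuous. Under \eqref{CM} all this holds on a neighborhood of $C$ in $\RR^n$, too.

A minimum point of $\Omega$ on $C$ is called a \emph{minimax point}. The problem of \cite{FNR} is the case $r_i>0$, $B_i=E_+=[0,1]$, $E_-=\{\infty\}$, $J_-=0$.

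The data are \emph{admissible} if, besides \eqref{A1} and \eqref{A2},
\begin{equation}\label{A3}\tag{A3}
\Omega(\xx)>\sup_{E_+\cap E_-}(J_++J_-)\qquad\text{for all }\xx\in C.
\end{equation}
For disjoint $E_\pm$ this says only that $\Omega$ is finite. A maximum point $t$ of $F_\pm(\xx,\cdot)$ is an \emph{extremal point} of $\xx$ of \emph{type} $\ve(t)=\pm1$. By \eqref{A1} and \eqref{A3} an extremal point is never a node, and it cannot have both types.

A node $x_i$ is \emph{left-blocked} if $x_i=a_i$, or if $i>1$ and $x_i=x_{i-1}$. It is \emph{right-blocked} if $x_i=b_i$, or if $i<n$ and $x_i=x_{i+1}$. For a finite set $T\subset\hR$ containing no node, the \emph{list} of $(\xx,T)$ consists of the points of $T$ and the nodes in increasing order, equal nodes being ordered by their indices.

We call $\xx\in C$ an \emph{equioscillation point} if there are a set $T$ of extremal points and a set $\mathcal I\subseteq\{1,\dots,n\}$ with $|T|=|\mathcal I|+2$ for which the following holds. A sign can be carried along the list, being reversed exactly at the points of $T$ and at the nodes $x_i$ with $i\in\mathcal I$, so that:
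\begin{itemize}
\item[(E1)] just after each $t\in T$ this \emph{running sign} is $\ve(t)$;
\item[(E2)] for $i\notin\mathcal I$, the node $x_i$ is left-blocked if the running sign at $x_i$ is $\rho_i$, and right-blocked if it is $-\rho_i$.
\end{itemize}
If no node is blocked, this is an alternation condition of the familiar kind: there are $n+2$ extremal points at which $\ve(t)(-1)^{\#\{i:\,x_i<t\}}$ alternates.

\begin{theorem}[\textbf{Signed minimax theorem}]\label{thm:main}
For a singular kernel $K$ the following are equivalent.
\begin{itemize}
\item[(i)] For all admissible data the minimax point is unique.
\item[(ii)] For all admissible data there is exactly one equioscillation point, and it is the only local minimum point of $\Omega$ on $C$.
\item[(iii)] $K$ satisfies \eqref{CM}.
\end{itemize}
\end{theorem}

Minimax points exist by compactness, so (ii) implies (i). We prove (iii)$\Rightarrow$(ii) in Section \ref{sec:minimax} and (i)$\Rightarrow$(iii) in Section \ref{sec:cond}.

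\section{Sign counting lemmas}

Throughout this section $K$ is a singular kernel satisfying \eqref{CM}.

For $v\in\RR^d\setminus\{0\}$ let $S^-(v)$ be the number of sign changes of its coordinates when zeros are deleted, and $S^+(v)$ the largest such number obtainable by giving signs to the zeros. A matrix is \emph{strictly totally positive} if all its minors are positive. We use three classical facts; see \cite{Schwarz} for the first, and Chapters 3 and 5 of \cite{Pinkus} for the others.
\begin{itemize}
\item[(T1)] If $H$ is a real tridiagonal matrix with positive sub- and superdiagonal, then $e^{sH}$ is strictly totally positive for $s>0$.
\item[(T2)] If $Q$ is a strictly totally positive $d\times d$ matrix and $v\ne0$, then $S^+(Qv)\le S^-(v)$.
\item[(T3)] Let $v_1,\dots,v_d$ be the eigenvectors of such a matrix, in the order of decreasing eigenvalues. Every non-zero $v$ in the span of $v_k,\dots,v_l$ satisfies $k-1\le S^-(v)\le l-1$ (Gantmacher--Krein).
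\end{itemize}

\begin{lemma}[\textbf{Zero counting lemma}]\label{lem:zeros}
Let $z_1<\dots<z_m$ be real and $(c_0,\dots,c_m)\ne0$. Then
\[
g(t):=c_0+\sum_{i=1}^m c_iK'(t-z_i)
\]
has at most $m$ zeros in $\hR\setminus\{z_1,\dots,z_m\}$.
\end{lemma}

\begin{proof}
Omitting zero terms, we may suppose that $m\ge1$ and $c_1,\dots,c_m\ne0$. Since $g(\infty)=c_0$, we must bound the number of real zeros by $m-1$ if $c_0=0$, and by $m$ otherwise.

Say that a function has $\ell$ \emph{crossings} if there are $\ell$ compact intervals with disjoint interiors, free of the $z_i$, such that its values at the two ends of each have strictly opposite signs. This property involves finitely many values and is stable under small changes of them.

\textbf{Step 1.} Let $\phi$ be any real function on $\RR\setminus\{0\}$ given by the right-hand side of \eqref{CM}, singular or not. We show that $\sum_{i=1}^m c_i\phi(t-z_i)$ cannot have $m$ crossings.

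By pointwise approximation and scaling we may assume that $\mu_\pm$ are non-zero, finitely supported in $(0,\infty)$, and of joint mass $1$. Thus
\[
\phi(u)=\sum_{k>p}\gamma_k^2e^{\lambda_ku}\quad(u>0),\qquad \phi(u)=-\sum_{k\le p}\gamma_k^2e^{\lambda_ku}\quad(u<0),
\]
where $\lambda_1>\dots>\lambda_p>0>\lambda_{p+1}>\dots>\lambda_d$, $\gamma_k>0$ and $\sum\gamma_k^2=1$. Let $H$ be the Jacobi matrix of the measure $\sum\gamma_k^2\delta_{\lambda_k}$, that is, the matrix of multiplication by $\lambda$ in the basis of its orthonormal polynomials. It is as in (T1), and it has orthonormal eigenvectors $v_k$ with eigenvalues $\lambda_k$ and first coordinates $\gamma_k$. Put
\[
\Phi(u):=\sum_{k>p}\gamma_ke^{\lambda_ku}v_k\quad(u>0),\qquad \Phi(u):=-\sum_{k\le p}\gamma_ke^{\lambda_ku}v_k\quad(u<0).
\]
The first coordinate of $\Phi$ is $\phi$, we have $\Phi'=H\Phi$ off $0$, and the jump of $\Phi$ at $0$ is $\sum\gamma_kv_k=(1,0,\dots,0)$.

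Let $G(t):=\sum c_i\Phi(t-z_i)$. On each component of $\RR\setminus\{z_1,\dots,z_m\}$ we have $G(t')=e^{(t'-t)H}G(t)$, also for the one-sided limits at its ends. Since $\Phi(u)\ne0$, the coefficient vectors for which $G$ vanishes on a given component form a proper subspace. After a small change of the $c_i$, therefore, neither $G$ nor its one-sided limits vanish anywhere.

By (T1) and (T2), $S^-(G(t))$ is non-increasing on each component. It drops by at least $1$ at every zero of the first coordinate, because $S^+>S^-$ there. At $z_i$ only the first coordinate jumps, so $S^-$ grows by at most $1$. Finally, (T3) applied to $e^H$ gives $S^-(G(t))\le p-1$ for $t<z_1$ and $S^-(G(t))\ge p$ for $t>z_m$. Hence the first coordinate has at most $(p-1)+m-p=m-1$ zeros, and so at most $m-1$ crossings.

\textbf{Step 2.} For any $c_0$, the function $g$ cannot have $m+1$ crossings. Otherwise this would remain true with $K'$ replaced by $\phi:=K'+\eta\sign$ for some small $\eta>0$. This $\phi$ is allowed in Step 1 and has a positive limit $\kappa$ at $+\infty$. The constant $c_0$ is the pointwise limit of $(c_0/\kappa)\phi(t+L)$ as $L\to+\infty$. For large $L$ we would get $m+1$ crossings from $m+1$ translates, against Step 1.

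\textbf{Step 3.} Suppose $g$ has $\ell$ real zeros. They are isolated, since $g$ is analytic and unbounded on each component. Surround them by disjoint compact intervals, free of the $z_i$, with $g\ne0$ at the ends. Consider $g\pm\eta K'(\cdot-z_1)$ for small $\eta>0$. An interval with opposite signs at its ends gives a crossing of both functions. An interval with equal signs gives two crossings of one of them, as $K'\neq0$. So one of the two functions has $\ell$ crossings. Its constant term is still $c_0$, and Steps 1 and 2 give the required bounds.
\end{proof}

Call a real function $\nu$ on a finite set $T\subset\hR$ \emph{balanced} if $\sum_{t\in T}\nu_t=0$, and put
\[
V_\nu(s):=\sum_{t\in T}\nu_tK(t-s)\qquad(s\in\RR\setminus T).
\]
We read signs on $\hR$ cyclically, so ``just before $\infty$'' means near $+\infty$, and ``just after $\infty$'' means near $-\infty$.

\begin{lemma}[\textbf{Sign pattern lemma}]\label{lem:sign}
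Let $T\subset\hR$ have $N\ge2$ points.
\begin{itemize}
\item[(a)] If $\nu\ne0$ is balanced, $V_\nu'$ has at most $N-2$ zeros in $\RR\setminus T$.
\item[(b)] For each set $Z\subset\RR\setminus T$ of $N-2$ points there is a balanced $\nu\ne0$ with $V'_\nu=0$ on $Z$. For any such $\nu$, no $\nu_t$ vanishes, the sign of $V'_\nu$ is reversed exactly at the points of $T\cup Z$, and just after $t\in T$ it equals $\sign\nu_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $z_1,\dots,z_{N-1}$ were zeros, $\nu$ would be a linear relation between the $N$ rows $(1,K'(t-z_1),\dots,K'(t-z_{N-1}))$, $t\in T$. By Lemma \ref{lem:zeros} these rows form a non-singular matrix.

(b) We have $N-1$ homogeneous equations in $N$ unknowns, so $\nu$ exists. By (a), applied to the support of $\nu$, no $\nu_t$ vanishes. Consequently the solution space is one-dimensional. Again by (a), $V_\nu'$ has no zeros outside $Z$.

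All this applies to the kernels $(1-\theta)K+\theta\log|\cdot|$, $0\le\theta\le1$, which are singular and satisfy \eqref{CM}. If one coordinate of the solution is kept fixed, the solution depends continuously on $\theta$. Hence the signs of the $\nu_t$, and of $V'_\nu(s)$ for each $s\notin T\cup Z$, do not depend on $\theta$. For $\theta=1$,
\[
V_\nu'(s)=\sum_{t\in T\cap\RR}\frac{\nu_t}{s-t}=c\,\frac{\prod_{z\in Z}(s-z)}{\prod_{t\in T\cap\RR}(s-t)},\qquad c\neq0,
\]
because the numerator has degree at most $N-2$. This proves the assertion at finite points. As $|s|\to\infty$, the function behaves like $c/s^2$ if $\infty\notin T$, and like $-\nu_\infty/s$ if $\infty\in T$. This proves it at $\infty$.
\end{proof}

Next we compare two node systems $\xx,\yy\in C$, which need not be close to each other. A \emph{marked set} is a finite set $T$, containing no node of $\xx$, with signs $\ve(t)$ such that $t\in E_{\ve(t)}$ for $t\in T$. Form a word from the list of $(\xx,T)$ as follows. Replace each $t\in T$ by the pair of letters $-\ve(t),\ve(t)$. Replace each $x_i$ by the letter
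\[
d_i:=\rho_i\sign(y_i-x_i),
\]
omitting it if $y_i=x_i$. Let $\var(T)$ be the number of sign changes of this word, read cyclically. It is even and at least $|T|$.

\begin{lemma}[\textbf{Comparison lemma}]\label{lem:comp}
Assume \eqref{A1} and \eqref{A2}. Let $\xx\ne\yy$ belong to $C$, let $\Delta_i$ be the closed interval between $x_i$ and $y_i$, and let $T$ be a marked set with $\var(T)<2|T|$. Then there are $t_+,t_-\in T\setminus\bigcup_i\Delta_i$ with $\ve(t_\pm)=\pm1$ and
\[
f(\yy,t_+)-f(\xx,t_+)>f(\yy,t_-)-f(\xx,t_-).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We remove from $T$ the points lying in some $\Delta_i$.

Suppose $x_i<t\le y_i$ with $t\in T$. Let $k\ge i$ be the last index with $x_k<t$, and let $t'\le t$ be the first point of $T$ after $x_k$. Then $t'$ immediately follows $x_k$ in the list, and $x_k<t'\le y_i\le y_k$. Thus $t'\in B_k$, and \eqref{A1} gives $\ve(t')=\rho_k=d_k$. The letters of $x_k$ and $t'$ are $d_k,-d_k,d_k$, so removing $t'$ lowers $\var(T)$ by $2$.

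If $y_i\le t<x_i$, take the first index $k$ with $x_k>t$ and the last point $t'$ of $T$ before $x_k$. Now $\ve(t')=\rho_k=-d_k$, and the letters of $t'$ and $x_k$ are again $d_k,-d_k,d_k$.

In both cases the removal of $t'$ preserves $\var(T)<2|T|$. Repeating it, we may assume that $T$ meets no $\Delta_i$. With $N:=|T|$ we have $N\le\var(T)\le2N-2$, so $N\ge2$.

\textbf{Step 2.} If $i<k$ and $d_id_k=-1$, then $\max\Delta_i\le\min\Delta_k$. For $\rho_i\ne\rho_k$ this follows from \eqref{A2}. For $\rho_i=\rho_k$ the two nodes move in opposite directions, so either $y_i<x_i\le x_k<y_k$ or $x_i<y_i\le y_k<x_k$.

Attach an open interval to each letter. To $d_i$ attach the interior of $\Delta_i$. To the two letters of a finite $t\in T$ attach very short intervals just before and just after $t$; for $t=\infty$ use $(3,+\infty)$ and $(-\infty,-3)$. By Step 1 and the preceding observation, intervals attached to opposite letters are disjoint and come in the same order as their letters.

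Exactly $\var(T)-N$ sign changes of the word occur outside the pairs. We can therefore choose $\var(T)-N$ points in $\RR\setminus T$ so that a sign function reversed exactly at these points and on $T$ agrees with each letter on its attached interval. Add $2N-2-\var(T)$ further points from $(2,3)$. This number is even and $(2,3)$ meets no attached interval, so the agreement persists. We have obtained a set $Z$ of $N-2$ points.

Take $\nu$ from Lemma \ref{lem:sign}(b). After a possible change of its sign, $\sign\nu_t=\ve(t)$ on $T$, and $\sign V'_\nu=d_i$ inside $\Delta_i$. Consequently
\begin{align*}
\sum_{t\in T}\nu_t\bigl(f(\yy,t)-f(\xx,t)\bigr)&=\sum_{i=1}^nr_i\bigl(V_\nu(y_i)-V_\nu(x_i)\bigr)\\
&=\sum_{i=1}^n|r_i|\int_{\Delta_i}|V'_\nu|>0.
\end{align*}
The positive and negative parts of $\nu$ have the same mass, and the assertion follows.
\end{proof}

\section{Minimax equioscillation}\label{sec:minimax}

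In the next two propositions $K$ is a singular kernel satisfying \eqref{CM}, and the data are admissible.

\begin{proposition}[\textbf{Equioscillation implies optimality}]\label{prop:suff}
If $\xx$ is an equioscillation point, then $\Omega(\yy)>\Omega(\xx)$ for every other $\yy\in C$.
\end{proposition}

\begin{proof}
Take $T$ and $\mathcal I$ from the definition, and mark the points of $T$ by their types. The running sign is reversed $2|T|-2$ times, so it ends as it began. We show that the word defining $\var(T)$, after merging repeated letters of coinciding nodes, can be read off the running sign in the right order. For the pairs this is (E1).

Consider a maximal group of equal nodes $x_p=\dots=x_q$, possibly with $p=q$. By \eqref{A2} their coefficients have a common sign $\rho$. Since $y_p\le\dots\le y_q$, their letters are some copies of $-\rho$ followed by some copies of $\rho$. If $-\rho$ occurs, then $y_p<x_p$, so $x_p$ is not left-blocked. Then either $p\in\mathcal I$, or by (E2) the running sign at $x_p$ is $-\rho$. In both cases it equals $-\rho$ just before or just after the entry $x_p$. Likewise, if $\rho$ occurs, the running sign equals $\rho$ just before or just after the entry $x_q$. If both occur, then $p<q$, so the order is right.

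Thus $\var(T)\le2|T|-2$. With the points $t_\pm$ of Lemma \ref{lem:comp},
\[
\Omega(\yy)\ge F_+(\yy,t_+)+F_-(\yy,t_-)>F_+(\xx,t_+)+F_-(\xx,t_-)=\Omega(\xx).\qedhere
\]
\end{proof}

\begin{proposition}[\textbf{Existence}]\label{prop:ex}
There is an equioscillation point.
\end{proposition}

\begin{proof}
We first pull coinciding nodes apart. For small $\delta>0$ let $\xx^\delta$ minimize $\Omega(\xx+\delta(1,2,\dots,n))$ over $\xx\in C$, and put $\bxi:=\xx^\delta+\delta(1,2,\dots,n)$. Then $\xi_1<\dots<\xi_n$. By continuity and compactness, the inequality in \eqref{A3} holds at $\bxi$. So the sets $A_\pm$ of maximum points of $F_\pm(\bxi,\cdot)$ are compact, disjoint, and free of the $\xi_i$. Write $\ve=\pm1$ on $A_\pm$ and $A:=A_+\cup A_-$.

\textbf{Step 1.} Let $D$ be the cone of all $\vv\in\RR^n$ such that $v_i\ge0$ if $x_i^\delta$ is left-blocked, and $v_i\le0$ if $x_i^\delta$ is right-blocked. For $\vv\in D$ and small $\eta>0$ we have $\xx^\delta+\eta\vv\in C$. We claim that there is no $(c,\vv)\in\RR\times D$ for which
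\[
g(t):=c-\sum_{i=1}^nr_iv_iK'(t-\xi_i)
\]
satisfies $\ve g<0$ on $A$.

Suppose there is. On a small neighborhood of $A_\pm$ in $E_\pm$, the function $\pm g$ has a negative upper bound, and uniformly
\[
F_\pm(\bxi+\eta\vv,t)\pm\eta c=F_\pm(\bxi,t)\pm\eta g(t)+o(\eta).
\]
Off this neighborhood $\sup F_\pm(\bxi,\cdot)<M_\pm(\bxi)$ by upper semicontinuity, while $\exp F_\pm(\bxi+\eta\vv,\cdot)\to\exp F_\pm(\bxi,\cdot)$ uniformly. Hence $M_\pm(\bxi+\eta\vv)\pm\eta c<M_\pm(\bxi)$ for small $\eta>0$. The sum of these two inequalities contradicts the choice of $\xx^\delta$.

By the claim and the separation theorem, the compact convex hull of the vectors
\[
\ve(t)\bigl(1,-r_1K'(t-\xi_1),\dots,-r_nK'(t-\xi_n)\bigr),\qquad t\in A,
\]
contains a vector whose scalar product with every element of $\RR\times D$ is non-negative. In other words, there is a finitely supported, balanced $\nu\ne0$ on $A$ with $\ve(t)\nu_t\ge0$ and
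\begin{equation}\label{eq:kkt}
\begin{aligned}
r_iV_\nu'(\xi_i)>0&\ \Longrightarrow\ x_i^\delta\text{ is left-blocked},\\
r_iV_\nu'(\xi_i)<0&\ \Longrightarrow\ x_i^\delta\text{ is right-blocked}.
\end{aligned}
\end{equation}

\textbf{Step 2.} Among all such $\nu$ choose one for which the fewest of the numbers $\nu_t$ and $V'_\nu(\xi_i)$ are non-zero. Let $T$ be its support and $\mathcal I:=\{i:V'_\nu(\xi_i)=0\}$. By Lemma \ref{lem:sign}(a), $|\mathcal I|\le|T|-2$.

If the inequality were strict, there would be a balanced $\omega$ on $T$, independent of $\nu$, with $V'_\omega(\xi_i)=0$ for $i\in\mathcal I$. Take a real $\theta$ of least modulus for which one more of the numbers above vanishes for $\nu+\theta\omega$. None of them has reversed its sign, and $\nu+\theta\omega\ne0$. This contradicts the choice of $\nu$.

So $|\mathcal I|=|T|-2$. By Lemma \ref{lem:sign}(b) and \eqref{eq:kkt}, $\sign V'_\nu$ is a running sign on the list of $(\bxi,T)$ which satisfies (E1) and (E2), blocking being understood for $\xx^\delta$.

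\textbf{Step 3.} Write $T=\{t^\delta_1<\dots<t^\delta_N\}$, where $N\le n+2$. Let $\delta\to0$ along a sequence on which $N$, $\mathcal I$, the order of the list, the types $\ve_j$, the running sign and the sets of left- and right-blocked indices are constant, and on which $\xx^\delta\to\xx$ and $t_j^\delta\to t_j$. Since $F_\pm$ is upper semicontinuous and $M_\pm$ is continuous, $t_j$ is an extremal point of $\xx$ of type $\ve_j$. Hence it is not a node, and it keeps its place among the nodes.

If $t_j=t_{j+1}$, there can be no node between $t_j^\delta$ and $t_{j+1}^\delta$. Then (E1) gives $\ve_{j+1}=-\ve_j$, and $t_j$ would have both types. So the $t_j$ are distinct. Blocked nodes remain blocked in the limit, and $\xx$ is an equioscillation point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(iii)$\Rightarrow$(ii)}]
By the two propositions there is exactly one equioscillation point, and it is the only minimax point. Let $\ww$ be any local minimum point. Replace each $B_i$ by $B_i\cap[w_i-\eta,w_i+\eta]$ with a small $\eta>0$. The new data are admissible and $\ww$ is a minimax point for them, hence their equioscillation point. Neither the extremal points of $\ww$ nor the blocking of its nodes has changed. So $\ww$ is the equioscillation point of the original data.
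\end{proof}

In the one-sided problem with positive coefficients, the constraints can be handled without \eqref{CM}. The following thus extends the minimax theorem of \cite{FNR} under its own hypotheses on the kernel.

\begin{theorem}[\textbf{Constrained minimax, positive coefficients}]\label{thm:positive}
Let the singular kernel $K$ be strictly concave and decreasing on $[-1,0)$, and strictly concave and increasing on $(0,1]$. Consider admissible data with all $r_i>0$, $E_+=[0,1]$ and $E_-=\{\infty\}$. Then there is exactly one minimax point $\ww$, and it is characterized by the following property:

If $0\le i<k\le n+1$, $w_i$ is not left-blocked and $w_k$ is not right-blocked, then $[w_i,w_k]$ contains an extremal point. Here $w_0:=0$ and $w_{n+1}:=1$ count as not blocked.
\end{theorem}

\begin{proof}
Suppose a minimax point $\ww$ violates the property for some $i<k$. Clearly $(i,k)\ne(0,n+1)$. We widen the interval as in \cite{Fenton,FNR}: for small $h>0$, move $w_i$ to $w_i-h/r_i$ if $i>0$, and $w_k$ to $w_k+h/r_k$ if $k\le n$. The new system $\ww'$ lies in $C$. On a fixed small neighborhood of $[w_i,w_k]$ we have $F_+(\ww',\cdot)<M_+(\ww)$ by continuity. Outside it, the sum of the moved terms strictly decreases, by strict concavity if two nodes move and by strict monotonicity if one does. So $F_+(\ww',\cdot)<M_+(\ww)$ everywhere. As the maximum is attained, this contradicts minimality.

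Now let $\ww$ have the property and let $\yy\in C$, $\yy\ne\ww$. It suffices to show $M_+(\yy)>M_+(\ww)$. Put $s_j:=\sum_{l=1}^jr_l(w_l-y_l)$ for $0\le j\le n$. Let $i,\dots,k-1$ be a maximal run of consecutive indices at which $s_j$ is largest. If $i>0$, then $y_i<w_i$, so the first node equal to $w_i$ is not left-blocked. Likewise, if $k\le n$, the last node equal to $w_k$ is not right-blocked. Hence there is an extremal point $t\in[w_j,w_{j+1}]$ for some $j$ in the run.

As $s_j$ is largest, $y_j\le w_j$ if $j\ge1$, and $y_{j+1}\ge w_{j+1}$ if $j<n$. Since $t$ is not a node, $y_l$ and $w_l$ are both less than $t$ for $1\le l\le j$, and both greater than $t$ for $j<l\le n$. Let $c_l$ be the one-sided derivative of $K$ at $t-y_l$, taken from the side facing $0$, and put $c_0=c_{n+1}=0$. Then $c_{l+1}\ge c_l$ for all $l\ne j$. Strict concavity and summation by parts, as in the Tomi\'c--Weyl inequality (see \cite{MOA}), give
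\[
f(\yy,t)-f(\ww,t)>\sum_{l=1}^nc_l(s_l-s_{l-1})=\sum_{l=0}^n(c_{l+1}-c_l)(s_j-s_l)\ge0.\qedhere
\]
\end{proof}

\section{Intertwining}

Let $K$ be a singular kernel satisfying \eqref{CM}. Let $P_1<\dots<P_{2q}$ be disjoint compact intervals in $[0,1]$, except that $P_{2q}=\{\infty\}$ is also allowed. We give these \emph{plates} alternating signs. Suppose that $E_\pm$ is the union of the plates of sign $\pm$, and that each $B_i$ is a plate of sign $\rho_i$. Then \eqref{A1} and \eqref{A2} hold.

A plate carrying $k$ nodes of $\xx$ is divided by them into $k+1$ closed, possibly degenerate intervals. In total we get $n+2q$ intervals $I_j(\xx)$, numbered from left to right. With $\ve_j$ the sign of the plate of $I_j(\xx)$, the \emph{interval maxima} and the \emph{regularity set} are
\[
m_j(\xx):=\max_{t\in I_j(\xx)}F_{\ve_j}(\xx,t),\qquad Y:=\{\xx\in C:\ \text{all }m_j(\xx)\text{ are finite}\}.
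\]

\begin{theorem}[\textbf{Signed intertwining theorem}]\label{thm:inter}
Let $\xx\in Y$, $\yy\in C\setminus\{\xx\}$ and $c\in\RR$. Then
\begin{equation}\label{eq:inter}
m_j(\yy)>m_j(\xx)+\ve_jc
\end{equation}
for at least $q$ indices $j$. If $\yy\in Y$, the opposite strict inequality also holds for at least $q$ indices.
\end{theorem}

\begin{proof}
Choose $t_j\in I_j(\xx)$ where $m_j(\xx)$ is attained, and mark it by $\ve_j$. These $N=n+2q$ points are not nodes, so they are distinct. In the corresponding word each pair gives one sign change. Between consecutive points of one plate we read $\ve_j$, at most one letter $d_i$, and $-\ve_j$, which is exactly one change. Between consecutive plates, including the passage from $P_{2q}$ to $P_1$, there is no node and no change. The total is $N+n=2N-2q$.

Suppose \eqref{eq:inter} holds for fewer than $q$ indices, and delete the corresponding points. Deleting letters creates no sign changes, so the remaining set $T$ has $\var(T)\le2N-2q<2|T|$. Take $t_\pm$ from Lemma \ref{lem:comp}, and write $g:=f(\yy,\cdot)-f(\xx,\cdot)$. If $t_j$ is one of these two points, it lies in no $\Delta_i$, so $t_j\in I_j(\yy)$. Therefore
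\[
\ve_jg(t_j)\le m_j(\yy)-m_j(\xx)\le\ve_jc.
\]
This gives $g(t_+)\le c\le g(t_-)$, contrary to the lemma. For the last assertion exchange $\xx$ and $\yy$ and replace $c$ by $-c$.
\end{proof}

For $P_1=[0,1]$, $P_2=\{\infty\}$ and $c=0$ this is the intertwining property of \cite{FNR}. For any two plates, the minimax and maximin theory takes the same shape as there.

\begin{corollary}[\textbf{Two plates}]\label{cor:two}
Let $q=1$ and let $\Omega$ be finite on $C$. The minimax point $\ww$ is the only node system with $m_j(\ww)=M_{\ve_j}(\ww)$ for all $j$. Every other $\xx\in C$ satisfies
\begin{equation}\label{eq:sandwich}
\min_{\ve_j=1}m_j(\xx)+\min_{\ve_j=-1}m_j(\xx)<\Omega(\ww)<\Omega(\xx).
\end{equation}
\end{corollary}

\begin{proof}
Take $T$ and $\mathcal I$ for the equioscillation point $\ww$. By (E1), between consecutive points of $T$ on the same plate there is an odd number of nodes with index in $\mathcal I$. As $|\mathcal I|=|T|-2$, the set $T$ meets both plates, each such number is $1$, and $\mathcal I$ has no further elements.

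Suppose $i\notin\mathcal I$. If the running sign at $w_i$ is $\rho_i$, the last reversal before $w_i$ occurs at a point $t\in T$ of the same plate. The first node after $t$ then also has index outside $\mathcal I$ and running sign $\rho_i$. But it is not left-blocked, which contradicts (E2). If the running sign is $-\rho_i$, the next reversal occurs at a point $t\in T$ of the same plate, and the last node before $t$ contradicts (E2). Hence $\mathcal I=\{1,\dots,n\}$, and each $I_j(\ww)$ contains an extremal point.

The right inequality in \eqref{eq:sandwich} is Proposition \ref{prop:suff}, and the left one is trivial for $\xx\notin Y$. For $\xx\in Y$ apply Theorem \ref{thm:inter} with $\yy=\ww$ and $c=M_+(\ww)-\min_{\ve_j=1}m_j(\xx)$. No index with $\ve_j=1$ satisfies \eqref{eq:inter}, so one with $\ve_j=-1$ does, and the left inequality follows. Finally, the outer terms of \eqref{eq:sandwich} would be equal if $m_j(\xx)=M_{\ve_j}(\xx)$ held for all $j$. This proves the characterization.
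\end{proof}

\section{A discussion of the hypotheses}\label{sec:cond}

We first show that \eqref{CM} is forced. We use the theorem of Bernstein and Widder \cite{Widder}: if $\phi$ is continuous on $(0,1)$ and all matrices $[\phi(u_i+u_j)]$ with $u_i\in(0,\frac12)$ are positive semidefinite, then $\phi(u)=\int_\RR e^{-\lambda u}\,d\mu(\lambda)$ on $(0,1)$ with a positive measure $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)$\Rightarrow$(iii)}]
Take non-degenerate intervals $\Delta_i=[z_i,z_i']\subset[0,1]$ and points $t_j\in[0,1]\cup\{\infty\}$ with
\[
\Delta_m<\dots<\Delta_1<t_0<\dots<t_m.
\]
Put $\varphi_i(t):=K(t-z_i)-K(t-z_i')$ and
\[
\mathcal D:=\det\bigl[\varphi_1(t_j),\dots,\varphi_m(t_j),1\bigr]_{j=0}^m.
\]

\textbf{Step 1.} We show $\mathcal D\ne0$. Otherwise a relation between the rows gives a balanced $\nu\ne0$ on $\{t_0,\dots,t_m\}$ with $V_\nu(z_i)=V_\nu(z_i')$ for all $i$. If $V_\nu$ is not constant on $\Delta_i$, replace $\Delta_i$ by the closure of a component of $\{s\in\Delta_i:V_\nu(s)\ne V_\nu(z_i)\}$. Then for each $i$ there is a sign $\rho_i$ such that $\rho_iV_\nu$ attains its minimum over $\Delta_i$ at both endpoints.

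The rows of the new matrix still satisfy the relation $\nu$, so its columns are dependent. Thus some $\sum c_i\varphi_i$ with $(c_1,\dots,c_m)\ne0$ is constant on $\{t_0,\dots,t_m\}$. Keep only the indices with $c_i\ne0$, and set $B_i:=\Delta_i$, $r_i:=\rho_i|c_i|$. Name the endpoints of $\Delta_i$ as $x_i,y_i$ in such a way that
\[
r_i\bigl(K(t-y_i)-K(t-x_i)\bigr)=c_i\varphi_i(t),
\]
and renumber from left to right. Finally let $E_\pm:=\{t_j:\pm\nu_{t_j}>0\}$ and $J_\pm:=\mp f(\xx,\cdot)$.

These data are admissible, and $\Omega(\xx)=\Omega(\yy)=0$. Normalize $\sum|\nu_t|=2$. Then every $\ww\in C$ satisfies
\[
\Omega(\ww)\ge\sum_t\nu_t\bigl(f(\ww,t)-f(\xx,t)\bigr)=\sum_ir_i\bigl(V_\nu(w_i)-V_\nu(x_i)\bigr)\ge0.
\]
So $\xx$ and $\yy$ are two minimax points, contrary to (i).

\textbf{Step 2.} We show $\mathcal D>0$ by induction on $m$, starting from $\mathcal D=1$ for $m=0$. Let $t_0$ decrease to $z_1'$. By Step 1 the sign of $\mathcal D$ does not change. The entry $\varphi_1(t_0)$ tends to $+\infty$, all other entries stay bounded, and its cofactor is positive by the induction hypothesis.

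We still have $\mathcal D>0$ if neighboring intervals $\Delta_i$ share endpoints. Indeed, such determinants are non-negative by continuity. Halving each $\Delta_i$ writes $\mathcal D$ as a sum of $2^m$ of them, and the one formed from the left halves is positive.

\textbf{Step 3.} For $m=1$ and $\Delta_1=[0,h]$, Step 2 says that $K(t)-K(t-h)$ decreases on $(h,1]$. So $K$ is concave on $(0,1]$. Let $\phi$ be its right derivative on $(0,1)$.

Given $0<u_1<\dots<u_m<\frac12$, take $\Delta_i=[\frac12-u_i-h,\frac12-u_i]$, $t_{j-1}=\frac12+u_j$ for $1\le j\le m$, and $t_m=\infty$. Dividing $\mathcal D$ by $h^m$ and letting $h\downarrow0$ gives $\det[\phi(u_i+u_j)]\ge0$. This covers all principal minors, so these matrices are positive semidefinite. In particular the monotone function $\phi$ is midpoint convex, hence continuous. By the Bernstein--Widder theorem,
\[
K'(u)=\phi(u)=\int_\RR e^{-\lambda u}\,d\mu(\lambda)\qquad(0<u<1)
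\]
with $\mu\ge0$. In particular $K$ is smooth on $(0,1)$.

Next, given $0<u_0<\dots<u_m<\frac12$, take $\Delta_i=[\frac12-u_i,\frac12-u_{i-1}]$ and $t_j=\frac12+u_j$. Subtracting from each row the following one, we get
\[
0<\mathcal D=\det\left[\int_{u_{i-1}}^{u_i}\int_{u_{j-1}}^{u_j}\bigl(-K''(u+v)\bigr)\,du\,dv\right]_{i,j=1}^m.
\]
The leading principal minors have the same form, so this symmetric matrix is positive definite. Approximating point masses by step functions, we see that all matrices $[-K''(u_i+u_j)]$ are positive semidefinite. Hence $-K''$ is also the Laplace transform of a positive measure. By the uniqueness theorem for Laplace transforms, that measure is $\lambda\,d\mu(\lambda)$. So $\mu$ vanishes on $(-\infty,0)$, which is \eqref{CM} on the positive side.

The reflection $t\mapsto1-t$, with $\infty$ fixed, shows that $K(-u)$ also satisfies (i). This settles the negative side.
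\end{proof}

For instance, $K(u)=\log|u|-u^2/2$ is singular, monotone and strictly concave, so \cite{FNR} and Theorem \ref{thm:positive} apply to it. It violates \eqref{CM}, because $K'(u)\to0$ as $u\uparrow1$. Thus some admissible data have two minimax points for this kernel.

The conditions on the data cannot be dropped either. For \eqref{A3} this is plain, since $\Omega$ is constant when $E_+=E_-$ is a single point. In the following examples $K=\log|\cdot|$ and $J_\pm=0$.

\begin{example}[\textbf{Necessity of (A1)}]
Let $n=1$, $r_1=1$, $B_1=[0,1]$, $E_+=\{\infty\}$ and $E_-=\{\frac12\}$. Then $\Omega(x)=-\log|x-\frac12|$ is minimal at both $0$ and $1$.
\end{example}

\begin{example}[\textbf{Necessity of (A2)}]
Prescribing only the order of the zeros and poles does not secure uniqueness, even of the extremal function. After an affine change of variable we may work on $[-1,1]$. Let $(r_1,r_2,r_3)=(-2,3,-2)$, $B_i=[-\frac12,\frac12]$, $E_+=\{-1,1\}$ and $E_-=\{\infty\}$. Conditions \eqref{A1} and \eqref{A3} hold, and we are minimizing $\max(R(-1),R(1))$ for
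\[
R(t)=\frac{|t-x_2|^3}{|t-x_1|^2|t-x_3|^2}.
\]
If $R$ is even, then $x_2=0$, this being its only zero or pole of odd order. Then $x_1=-x_3$ and $R(\pm1)=(1-x_3^2)^{-2}\ge1$. But $\xx=(\frac14,\frac12,\frac12)$ gives $R(1)=\frac89$ and $R(-1)=\frac{24}{25}$. So an extremal $R$ is not even, and $R(-t)$ is a second extremal function.
\end{example}

\begin{example}[\textbf{Coalescing nodes}]
Let $r_1=r_2=1$, $B_1=B_2=[\frac14,\frac34]$, $E_+=\{\infty\}$ and $E_-=\{0,1\}$. These data are admissible. We are maximizing $\min(x_1x_2,(1-x_1)(1-x_2))$, and the solution is $x_1=x_2=\frac12$. Hence the criterion must allow blocked nodes even when no endpoint of any $B_i$ is reached.
\end{example}

\section{Applications}

\subsection{The Bojanov--Zolotarev problem}

\begin{proof}[Proof of Theorem \ref{thm:model}]
An increasing affine substitution multiplies $R$ by a constant, which cancels from the product of norms. So we may assume $E_\pm\subset[0,1]$. Take $K=\log|\cdot|$ and $J_\pm=\log w_\pm$. Then \eqref{CM} holds with $\mu_\pm$ the Lebesgue measure, and the product of norms is $\exp\Omega(\xx)$. Conditions \eqref{A1} and \eqref{A2} hold because $E_+\cap E_-=\emptyset$. Condition \eqref{A3} holds because $n_\pm$ nodes cannot occupy all points where $w_\pm>0$. The two assertions now follow from Theorem \ref{thm:main} and Corollary \ref{cor:two}.
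\end{proof}

For two intervals, \eqref{eq:sandwich} also shows that the interval maxima of any trial function bound the extremal value from both sides.

\subsection{Best approximation with prescribed coefficients}

Since $E_+$ and $E_-$ may overlap, uniform approximation is covered as well.

\begin{theorem}
Let $K$ be a singular kernel satisfying \eqref{CM}, let the $r_i$ and $B_i$ satisfy \eqref{A2}, and let $E\subset[0,1]$ be non-empty, compact and disjoint from all $B_i$. Let $h:E\to\RR$ be continuous and not of the form $c+f(\xx,\cdot)$ with $c\in\RR$, $\xx\in C$. Then exactly one pair $(c,\xx)\in\RR\times C$ minimizes
\[
\Bigl\|h-c-\sum_{i=1}^nr_iK(\cdot-x_i)\Bigr\|_E.
\]
\end{theorem}

\begin{proof}
Take $E_\pm=E$ and $J_\pm=\mp h$. Then $\Omega(\xx)$ is the oscillation of $f(\xx,\cdot)-h$ on $E$. It is positive, so \eqref{A3} holds. For fixed $\xx$ the best $c$ is unique and gives the error $\Omega(\xx)/2$. Theorem \ref{thm:main} completes the proof.
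\end{proof}

\end{document}
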